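\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title{Squares in Critical Orbits and Galois Groups of Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hindes proved that, for an integer $c$, the fourth iterate of $x^2+c$ is never the first one whose Galois group is smaller than expected, and he later did the same for the fifth. We prove this for the $n$-th iterate whenever $n=p^k$ with $p$ prime and $k\geq2$, by finding all integral points on an infinite family of hyperelliptic curves. We also show that, for a fixed rational $c\neq0,-1,-2$, only finitely many products of a bounded number of distinct terms of the critical orbit are squares. Consequently, if the iterates are irreducible, the tower of their splitting fields is maximal at all but finitely many of the levels with a given number of prime factors. The results are unconditional and impose no congruence conditions on $c$.
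\end{abstract}

\section{Introduction}

The Galois groups of the iterates of a quadratic polynomial are governed by the multiplicative relations, modulo squares, in the orbit of its critical point. Such relations have been excluded by congruences, which apply to some polynomials only, by computations on one curve at a time, and by conjectures of $abc$ type. In this paper we exclude infinite families of them by Diophantine approximation.

Let $f=f_c(x)=x^2+c$ with $c\in\Q$. Write $K_n$ for the splitting field of the iterate $f^n$ and put $G_n(f)=\Gal(K_n/\Q)$. When the iterates are separable, the preimages of $0$ up to depth $n$ form a binary rooted tree $\T_n$, and $G_n(f)\leq\Aut(\T_n)$. We call the level $n$ \emph{maximal} if $[K_n:K_{n-1}]=2^{2^{n-1}}$. Thus $G_n(f)=\Aut(\T_n)$ exactly when the levels $1,\dots,n$ are maximal, and $G_\infty(f)=\varprojlim G_n(f)$ has finite index in $\Aut(\T_\infty)$ exactly when all but finitely many levels are maximal. Following Hindes \cite{H2}, put
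\[
S^{(n)}=\big\{c\in\Q\;\big\vert\; G_{n-1}(f_c)\cong\Aut(\T_{n-1})\ \text{and}\ G_n(f_c)\not\cong\Aut(\T_n)\big\}.
\]

It is known that $S^{(3)}\cap\Z=\{3\}$; see \cite{H1}. Theorem 1 of \cite{H2} gives $S^{(4)}\cap\Z=\emptyset$. In \cite{H3} Hindes proved that $S^{(5)}\cap\Z=\emptyset$ and conjectured the same for every $n\geq4$. As far as we know, no other value of $n$ has been settled. Our first theorem settles $n=8,9,16,25,27,32,49,\dots$.

\begin{restatable}{thm}{PrimePowers}\label{thm:pp}
Let $n=p^k$, where $p$ is a prime and $k\geq2$.
\begin{enumerate}
\item The integral points of the affine curve $F^{(n)}:y^2=f_x^n(0)/f_x^{n/p}(0)$ are $(0,\pm1)$, $(-1,\pm1)$ and $(-2,\pm1)$.
\item If $c\neq-2$ is an integer and $-c$ is not a square, then the level $n$ is maximal for $f_c$.
\item $S^{(n)}\cap\Z=\emptyset$.
\end{enumerate}
\end{restatable}

The curve $F^{(4)}$ is the genus two curve treated by Runge's method in \cite{H2}. The next two, $F^{(8)}$ and $F^{(9)}$, are defined by polynomials of degrees $120$ and $252$. Statement 2 assumes nothing about the intermediate levels, so it applies to $x^2+3$, for example.

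For a fixed polynomial we can reach many more levels, and we can allow $c$ to be rational. Let $\omega(n)$ be the number of distinct prime factors of $n$. A prime is a \emph{primitive divisor} of $f^n(0)$ if it divides the numerator of $f^n(0)$ but not that of any $f^m(0)$ with $1\leq m<n$.

\begin{restatable}{thm}{FewFactors}\label{thm:omega}
Let $f(x)=x^2+c$ with $c\in\Q\setminus\{0,-1,-2\}$, and let $r\geq1$.
\begin{enumerate}
\item Let $\mathcal P$ be a finite set of primes. There are only finitely many sets $\I$ of at most $r$ positive integers such that $\prod_{d\in\I}f^d(0)$ has even valuation at every prime outside $\mathcal P$.
\item For all but finitely many $n$ with $\omega(n)\leq r$, the number $f^n(0)$ has a primitive divisor of odd multiplicity.
\item If all iterates of $f$ are irreducible, then all but finitely many of the levels $n$ with $\omega(n)\leq r$ are maximal. This applies to every integer $c\neq-2$ such that $-c$ is not a square.
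\end{enumerate}
\end{restatable}

\begin{remark}
Without the bound on $\omega(n)$, statement 3 would be the finite index conjecture for $x^2+c$; see \cite{J2}. For integers $c$, that conjecture follows from the Hall--Lang conjecture \cite[Theorem 2]{H2} or from $abc$ \cite{GNT}. For prime $n$, statements 2 and 3 are standard consequences of the theorems of Siegel and Faltings, because only finitely many twists $dy^2=f^3(x)$ arise; compare \cite{J1}. Already for products of two primes, infinitely many twists must be considered. The same difficulty occurs in \cite{OPS}, where perfect powers among ratios of arbitrary terms of an orbit are treated assuming $abc$.
\end{remark}

\begin{remark}
A complementary line of work treats all levels at once for special $c$. By results of Stoll \cite{St1} and Li \cite{Li1,Li2}, if $c$ is a positive integer $\equiv1,2\pmod4$ or a negative integer $\equiv0,3\pmod 4$, then $G_2(f)=\Aut(\T_2)$ implies $G_\infty(f)=\Aut(\T_\infty)$. Stoll \cite{St2} has recently extended this to half of the rational numbers outside a certain interval. These papers also cover some thin families of parameters.
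\end{remark}

Section 2 contains the two Diophantine results that we need. The first rests on a Pell equation whose fundamental solution is supplied by the critical orbit itself. The second is a form of Runge's method in several variables, in which Roth's lemma provides the non-vanishing. In Section 3 we deduce the theorems and describe what remains open. No machine computation is needed beyond the case $n=4$, which we quote from \cite{H2}.

\section{Arithmetic Properties of the Critical Orbit}

Throughout, $c\in\Q\setminus\{0,-1,-2\}$. Put $c_n=f^n(0)$ and $\gamma_n=c_n/c$, so that
\[
\gamma_0=0,\qquad\gamma_1=1,\qquad\gamma_{n+1}=c\gamma_n^2+1.
\]
If $c$ is an integer, then $|\gamma_n|$ is strictly increasing, and $\gamma_n$ has the sign of $c$ for $n\geq2$. If a prime $\ell$ divides the denominator of $c$, then $v_\ell(c_n)=2^{n-1}v_\ell(c)$. In either case the orbit of $0$ is infinite, and $c_n\neq0$ for $n\geq1$.

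We recall the rigid divisibility of this sequence; see \cite{Od,St1}. Let $m\geq1$. Iterating the congruences $\gamma_m\equiv\gamma_0\pmod{\gamma_m}$ and $\gamma_{m+1}\equiv\gamma_1\pmod{c\gamma_m^2}$ gives
\begin{equation}\label{eq:rigid}
\gamma_{n+m}\equiv\gamma_n\pmod{\gamma_m}\quad(n\geq0),\qquad\quad
\frac{\gamma_n}{\gamma_m}\equiv1\pmod{c\gamma_m}\quad(m\mid n,\ n\geq1).
\end{equation}
These hold as congruences between integer polynomials in $c$. If a prime $\ell$ is a primitive divisor of $c_\rho$, then $(c_n)_{n\geq0}$ is periodic modulo $\ell$ with exact period $\rho$, and (\ref{eq:rigid}) shows that
\begin{equation}\label{eq:val}
v_\ell(c_n)=\begin{cases}v_\ell(c_\rho)&\text{if }\rho\mid n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Finally, $(f^j)'(x)=2^j\prod_{i=0}^{j-1}f^i(x)$. Hence $f^j$ is separable, and it remains so modulo every odd prime at which $c_1,\dots,c_j$ are units.

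We begin with quotients of two terms of the orbit.

\begin{proposition}\label{prop:pell}
Let $c\neq0,-1,-2$ be an integer, let $n=p^k$ with $p$ prime and $k\geq2$, and let $m=n/p$. Then the positive integer $c_n/c_m$ is not a square.
\end{proposition}

\begin{proof}
Suppose that $\gamma_n=\gamma_my^2$ with $y>0$. Let $\epsilon$ be the sign of $c$, and put
\[
t=|c|,\qquad A=|\gamma_{m-1}|,\qquad X=|\gamma_{n-1}|,\qquad\Gamma=|\gamma_m|.
\]
The recurrence gives
\[
\Gamma-tA^2=\epsilon\qquad\text{and}\qquad\Gamma y^2-tX^2=\epsilon.
\]
The integers $\Gamma$ and $tA^2$ are positive and consecutive, so $t\Gamma$ is not a square. Set $\eta=\sqrt\Gamma+A\sqrt t$ and $\xi=y\sqrt\Gamma+X\sqrt t$. We claim that
\begin{equation}\label{eq:power}
\xi=\eta^q\qquad\text{for some odd }q=2l+1\geq3.
\end{equation}
This is classical (see \cite{Wa}), and the proof is short. Multiplication by $\eta^{-2}=\Gamma+tA^2-2A\sqrt{t\Gamma}$ permutes the numbers $y'\sqrt\Gamma+X'\sqrt t$ with $y',X'\in\Z$ and $\Gamma y'^2-tX'^2=\epsilon$. Choose $l$ so that $\xi'=\xi\eta^{-2l}=y'\sqrt\Gamma+X'\sqrt t$ lies in $(\eta^{-1},\eta]$. Then
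\[
2|y'|\sqrt\Gamma=|\xi'+\epsilon/\xi'|\leq\eta+\epsilon/\eta=2\sqrt\Gamma,
\]
with equality only if $\xi'=\eta$. Since $c\neq-1$, we cannot have $y'=0$. Hence $\xi'=\eta$, and $l\geq1$ because $\xi>\eta$.

Expanding (\ref{eq:power}) by the binomial theorem, we find that $A\mid X$ and
\begin{equation}\label{eq:binom}
X/A\equiv q\Gamma^l\equiv\pm q\pmod{tA^2},\qquad y\equiv q(tA^2)^l\equiv\pm q\pmod\Gamma.
\end{equation}
Let $i$ be the remainder of $n-1$ on division by $m-1$. Since $\gamma_{m-1}$ divides $\gamma_{n-1}$, it divides $\gamma_i$ by (\ref{eq:rigid}). As $|\gamma_i|<|\gamma_{m-1}|$, this forces $i=0$. But $n-1=p(m-1)+(p-1)$, so $m-1$ divides $p-1$, and therefore $m=p$. This proves the proposition for $k\geq3$.

The case $n=4$ is in \cite[proof of Theorem 1, Case 2]{H2}. So we may assume that $m=p$ is odd and $n=p^2$.

\medskip
\textbf{Case 1:} $c\geq3$ or $c\leq-5$. We obtain incompatible bounds on $q$. Since $m\mid n$ and $m-1\mid n-1$, it follows from (\ref{eq:rigid}) that $y^2\equiv1\pmod\Gamma$ and $X/A\equiv1\pmod{tA}$. By (\ref{eq:binom}),
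\[
q^2\equiv1\pmod\Gamma\qquad\text{and}\qquad q=tAu+\sigma\quad\text{with }u\geq1,\ \sigma=\pm1.
\]
As $tA$ is prime to $\Gamma$, we see that $\Gamma$ divides $u(tAu+2\sigma)$. Multiplying by $A$ and using $tA^2\equiv-\epsilon\pmod\Gamma$, we find that $\Gamma$ divides $u(u-2\epsilon\sigma A)$. If $u\leq A$, this integer is nonzero and has absolute value at most $3A^2<\Gamma$, which is impossible. Therefore
\begin{equation}\label{eq:lower}
q\geq tA(A+1)-1.
\end{equation}

In the other direction, $(t+1)|\gamma_{i+1}|\leq\big((t+1)|\gamma_i|\big)^2$ for $i\geq1$, and $\Gamma\geq|\gamma_3|\geq(t+1)^2$. Moreover $\xi^2<4\max\{|\gamma_n|,tX^2\}\leq(t+1)|\gamma_n|$. Hence
\[
\Gamma^q<\eta^{2q}=\xi^2<\big((t+1)\Gamma\big)^{2^{n-m}}\leq\Gamma^{3\cdot2^{n-m-1}},
\]
that is,
\begin{equation}\label{eq:upper}
q<3\cdot2^{p^2-p-1}.
\end{equation}

If $p=3$, then (\ref{eq:upper}) reads $q<96$. Here $A=|c+1|$, so (\ref{eq:lower}) gives $q\geq99$ unless $c=3$. For $c=3$ we have $\Gamma=49$, so the odd number $q\geq3$ is $\pm1$ modulo $49$, and $q\geq97$.

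Now let $p\geq5$. From $|\gamma_2|\geq4$ and $|\gamma_{i+1}|\geq3\gamma_i^2$ we get $3|\gamma_i|\geq12^{2^{i-2}}$ for $i\geq2$. So
\[
q\geq3A^2\geq\tfrac13\cdot12^{2^{p-2}}\geq2^{3\cdot2^{p-2}}\geq2^{p^2-p+1},
\]
which again contradicts (\ref{eq:upper}).

\medskip
\textbf{Case 2:} $c\in\{1,2,-3,-4\}$. Here we use the congruence method of \cite{St1,Li2}. Let $M=|\gamma_m+\gamma_{m+1}|$, which is prime to $\gamma_m$. Then $\gamma_i\equiv-\gamma_m\pmod M$ for all $i>m$, so $y^2\equiv-1\pmod M$. If $c=1$, the $\gamma_i$ with $i\geq1$ alternate between $1$ and $2$ modulo $4$, so $M\equiv3\pmod4$. If $c=2$ or $c=-4$, then $|\gamma_i|\equiv3\pmod8$ for $i\geq2$, so $M\equiv6\pmod8$. In neither case is $-1$ a square modulo $M$.

For $c=-3$, take instead $M=c_m-2$. As $m\geq3$ is odd, $M$ is positive and $M\equiv3\pmod4$. Modulo $M$, the sequence $c_m,c_{m+1},\dots$ is $2,1,-2,1,-2,\dots$. Since $n-m$ is even, $y^2\equiv-1\pmod M$, a contradiction.
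\end{proof}

When $n$ has several prime factors, we must deal with a product of four or more terms of the orbit, and the Pell equation no longer comes with a known solution. Instead we split each term over the roots of a fixed iterate, as $c_d=\prod_{f^j(\alpha)=0}(c_{d-j}-\alpha)$. One square then gives rise to $2^j$ simultaneous conditions, and the next proposition shows that they cannot all hold.

Let $\Sigma$ be the set of places of $\Q$ at which the sequence $(c_n)$ is unbounded. It consists of the primes dividing the denominator of $c$, possibly together with the real place, and it is not empty. For $v\in\Sigma$ we have $|c_n|_v\to\infty$, and $\log|c_{n+1}|_v-2\log|c_n|_v$ is bounded. Hence
\begin{equation}\label{eq:escape}
\log|c_n|_v=2^ng_v+O(1)\qquad\text{with }g_v>0.
\end{equation}

Let $h$ denote the absolute logarithmic height. The \emph{index} of a nonzero power series $\sum q_\bk(\bX-\bx)^\bk$ at $\bx=(x_1,\dots,x_s)$, with respect to weights $d_1,\dots,d_s$, is the least value of $\sum k_i/d_i$ with $q_\bk\neq0$. We use Roth's lemma in the form given in \cite[Lemma 6.3.7]{BG}.

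\begin{lemma}[Roth]\label{lem:roth}
Let $Q\in\overline\Q[X_1,\dots,X_s]$ be nonzero, with $\deg_{X_i}Q\leq d_i$ and $d_i\geq1$. Let $\bx\in\overline\Q^{\,s}$ and $0<\sigma\leq1/2$. Suppose that $d_{i+1}/d_i\leq\sigma$ for $i<s$, and that $\min_id_ih(x_i)\geq\sigma^{-1}\big(h(Q)+4sd_1\big)$. Then the index of $Q$ at $\bx$ with respect to the $d_i$ is at most $2s\,\sigma^{1/2^{s-1}}$.
\end{lemma}

\begin{proposition}\label{prop:runge}
Let $s\geq1$, $j\geq2$ and $N=2^j$, and suppose that
\begin{equation}\label{eq:N}
2^{N/4}\geq|\Sigma|\,(2s+1)^s.
\end{equation}
Let $B_1,\dots,B_s$ be nonempty finite sets of positive integers. There is a number $T$ with the following property. If $m_1,\dots,m_s$ are integers with $m_1\geq T$ and $m_{i+1}\geq m_i+T$ for $i<s$, then
\[
\prod_{i=1}^s\prod_{b\in B_i}(c_{m_i+b}-Z)
\]
is not a square in $\Q[Z]/(f^j(Z))$.
\end{proposition}

As always in Runge's method (see \cite{Le}), we build a function that is small along the branches at infinity that our point approaches. The tree structure guarantees that these branches are a small fraction of all the branches. The rest of the argument follows the pattern of the Thue--Siegel--Roth method.

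\begin{proof}
Suppose that the product is a square, with $T$ large. The letter $C$ denotes constants greater than $1$ that depend only on $c$, $j$ and the $B_i$. Let $E$ be the set of the $N$ roots of $f^j$ and let $L=\Q(E)$. For $\alpha\in E$, put
\[
P_{i,\alpha}(X)=\prod_{b\in B_i}\big(f^b(X)-\alpha\big),\qquad W_\alpha(\bX)=\prod_{i=1}^sP_{i,\alpha}(X_i),\qquad x_i=c_{m_i}.
\]
Each $P_{i,\alpha}$ is monic, of an even degree $n_i>0$ that does not depend on $\alpha$. By hypothesis there are $u_\alpha\in L$ such that
\[
u_\alpha^2=W_\alpha(\bx)\qquad\text{and}\qquad\tau(u_\alpha)=u_{\tau\alpha}\quad\text{for all }\tau\in\Gal(L/\Q).
\]
They are nonzero, because $0$ is not periodic. Define
\[
D_i=2^{m_s-m_i}N\max\{n_1,\dots,n_s\},\qquad\Lambda=2^{m_1}D_1=\dots=2^{m_s}D_s.
\]
Thus $D_{i+1}\leq2^{-T}D_i$ and $D_1\leq2^{-T}\Lambda$. For an integer vector $\ba$ we write $\|\ba\|=\sum|a_i|$.

\medskip
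\textbf{Step 1: the branches at infinity.} The binomial series defines a square root
\[
\theta_\alpha(\bX)=\prod_{i=1}^sX_i^{n_i/2}\big(X_i^{-n_i}P_{i,\alpha}(X_i)\big)^{1/2}
\]
of $W_\alpha$, as a Laurent series in $X_1^{-1},\dots,X_s^{-1}$ over $L$. For $J\subseteq E$, let $\theta_J=\prod_{\alpha\in J}\theta_\alpha$. There is a fixed positive integer $\kappa$ such that $\kappa^{1+\|\ba\|}$ times the coefficient of $\bX^\ba$ in $\theta_J$ is an algebraic integer whose conjugates have absolute value at most $C^{1+\|\ba\|}$.

Let $w$ be a place of $L$ above some $v\in\Sigma$, with $|\cdot|_w$ extending $|\cdot|_v$. For large $T$, the series $\theta_\alpha$ converges in $L_w$ near $\bx$. Hence $u_\alpha=\epsilon_\alpha(w)\theta_\alpha(\bx)$ in $L_w$ for a sign vector $\epsilon(w)\in\{\pm1\}^E$. Let $\Omega$ be the set of all sign vectors obtained in this way. Since $\bx$ is rational and $\tau\theta_\alpha=\theta_{\tau\alpha}$, we have $\epsilon_{\tau\alpha}(\tau w)=\epsilon_\alpha(w)$. So $\Omega$ is contained in at most $|\Sigma|$ orbits of $\Aut(\T_j)$ on $\{\pm1\}^E$.

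Let $o_j$ be the largest size of such an orbit. The group $\Aut(\T_2)$ has order $8$, and every sign vector has a nontrivial stabilizer in it. Indeed, either two sibling leaves have the same sign, or the two halves of the tree can be interchanged. So $o_2\leq4$. Splitting the tree at its root gives $o_{j+1}\leq2o_j^2$, and hence $2o_j\leq8^{N/4}$. By (\ref{eq:N}),
\begin{equation}\label{eq:Omega}
|\Omega|\,(2s+1)^s\leq2^{N-1}.
\end{equation}

\textbf{Step 2: the auxiliary function.} Introduce variables $U_\alpha$ for $\alpha\in E$, and consider
\[
F(\bX,U)=\sum_{J\subseteq E}R_J(\bX)\prod_{\alpha\in J}U_\alpha,\qquad R_J\in\mathcal O_L[\bX],\quad\deg_{X_i}R_J\leq D_i.
\]
For $\epsilon\in\Omega$, write $F\big(\bX,(\epsilon_\alpha\theta_\alpha)_\alpha\big)=\sum_\ba\psi_{\epsilon,\ba}\bX^\ba$. Only exponents with $a_i\leq2D_i$ for all $i$ occur. We require that
\begin{equation}\label{eq:vanish}
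\psi_{\epsilon,\ba}=0\qquad\text{whenever }\epsilon\in\Omega\text{ and }\sum_ia_i/D_i>-1.
\end{equation}
The exponents in question satisfy $(1-2s)D_i<a_i\leq2D_i$. By (\ref{eq:Omega}), we have imposed at most $2^{N-1}\prod D_i$ linear conditions over $L$ on the $2^N\prod(D_i+1)$ coefficients of the $R_J$. After clearing denominators and expanding in an integral basis of $L$, we obtain a system over $\Z$ with at least twice as many unknowns as equations. Its coefficients and its number of unknowns are bounded by $C^{D_1}$. By Siegel's lemma there is a nonzero $F$ satisfying (\ref{eq:vanish}), all of whose coefficients have conjugates bounded by $C^{D_1}$. In particular, at every place $w$ above $\Sigma$,
\begin{equation}\label{eq:psi}
|\psi_{\epsilon,\ba}|_w\leq C^{D_1+\|\ba\|}.
\end{equation}

\textbf{Step 3: non-vanishing.} The iterates of $f$ are separable, and no two of them have a common root. So the polynomials $P_{1,\alpha}$ are separable and pairwise coprime, and the $W_\alpha$ are independent modulo squares in $L(\bX)$. Therefore $L(\bX)[U]/(U_\alpha^2-W_\alpha:\alpha\in E)$ is a field, in which $F$ is nonzero. Its norm
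\[
Q(\bX)=\prod_{\epsilon\in\{\pm1\}^E}F\big(\bX,(\epsilon_\alpha U_\alpha)_\alpha\big)
\]
is a nonzero element of $L[\bX]$, with $\deg_{X_i}Q\leq d_i:=2^{N+1}D_i$ and $h(Q)\leq CD_1$.

Fix $\delta\in(0,1)$. By (\ref{eq:escape}) we have $d_ih(x_i)\geq\Lambda/C$ for large $T$, whereas $h(Q)+4sd_1\leq C2^{-T}\Lambda$. So once $T$ is large in terms of $\delta$, Lemma \ref{lem:roth} shows that $Q$ has index at most $\delta$ at $\bx$ with respect to the weights $D_i$.

Let $V_\alpha\in L[[\bX-\bx]]$ be the square root of $W_\alpha$ with constant term $u_\alpha$. Then $\Psi=F\big(\bX,(V_\alpha)_\alpha\big)$ divides $Q$ in $L[[\bX-\bx]]$, so its index is also at most $\delta$. Choose $\bk$ with $\sum k_i/D_i\leq\delta$ such that the coefficient $\beta\in L$ of $(\bX-\bx)^\bk$ in $\Psi$ is nonzero. Note that $\|\bk\|\leq D_1$.

\medskip
\textbf{Step 4: the product formula.} Let $w$ lie above $v\in\Sigma$. The Taylor series of $\epsilon_\alpha(w)\theta_\alpha$ at $\bx$ over $L_w$ has square $W_\alpha$ and constant term $u_\alpha$, so it equals $V_\alpha$. Hence, in $L_w$,
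\[
\beta=\sum_\ba\psi_{\epsilon(w),\ba}\prod_{i=1}^s\binom{a_i}{k_i}x_i^{a_i-k_i}.
\]
Consider a nonzero term and put $\lambda=-\sum a_i/D_i$. Then $\lambda\geq1$ by (\ref{eq:vanish}). Since $|a_i|\leq4D_i-a_i$, we have $\|\ba\|\leq D_1(4s+\lambda)\leq CD_1\lambda$. By (\ref{eq:escape}),
\[
\prod_i|x_i|_v^{a_i-k_i}\leq\prod_i|x_i|_v^{a_i}\leq C^{\|\ba\|}\exp(-g_v\Lambda\lambda).
\]
The product of the binomial coefficients is an integer of absolute value at most $2^{\|\ba\|+\|\bk\|}$. Together with (\ref{eq:psi}), this bounds the term by
\[
2^{-\|\ba\|}\big(C^{D_1}\exp(-g_v\Lambda)\big)^\lambda.
\]
For large $T$ the quantity in parentheses is less than $1$, so we may replace $\lambda$ by $1$. Summing over $\ba$ gives
\begin{equation}\label{eq:small}
\log|\beta|_w\leq CD_1-g_v\Lambda.
\end{equation}

To handle the other places, put
\[
z_i=4\prod_{\alpha\in E}P_{i,\alpha}(x_i)=4\prod_{b\in B_i}c_{m_i+b+j},\qquad\beta'=\beta\prod_{i=1}^sz_i^{k_i}\neq0.
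\]
Then $\beta'$ is the coefficient of $\mathbf Y^\bk$ in $\Psi$ after the substitution $X_i=x_i+z_iY_i$. This substitution turns $V_\alpha$ into
\[
u_\alpha\prod_{i=1}^s\big(1+4H_{i,\alpha}(Y_i)\big)^{1/2},
\]
where $H_{i,\alpha}$ is a polynomial without constant term whose coefficients are fixed integer polynomials in $c$, $x_i$ and the elements of $E$. Recall that $(1+4H)^{1/2}\in\Z[[H]]$. At a finite place $w$ not above $\Sigma$, the numbers $c$, $x_i$, $\alpha$ and $u_\alpha$ are integral, so $|\beta'|_w\leq1$. At an infinite place not above $\Sigma$, they are bounded by $C$. The substituted series is then holomorphic and bounded by $C^{D_1}$ on a polydisc of radius $1/C$, and Cauchy's estimate gives $\log|\beta'|_w\leq CD_1$.

Finally, for $v\in\Sigma$ we have $\sum_ik_i\log|z_i|_v\leq C\sum_ik_i2^{m_i}\leq C\delta\Lambda$. Combining these bounds with (\ref{eq:small}), the product formula for $\beta'$ yields
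\[
0\leq CD_1+C\delta\Lambda-\Lambda\sum_{v\in\Sigma}g_v\leq\Lambda\Big(C2^{-T}+C\delta-\sum_{v\in\Sigma}g_v\Big).
\]
This is false if we first choose $\delta$ small and then $T$ large.
\end{proof}

\section{Dynamical Galois Groups and Primitive Divisors}

We now return to the fields $K_n$. Two known facts are needed. First, if $c$ is an integer and $-c$ is not a square, then all iterates of $f_c$ are irreducible \cite[Corollary 1.3]{St1}. Second, if $n\geq2$ and $f,\dots,f^n$ are irreducible, then the level $n$ is maximal if and only if $c_n$ is not a square in $K_{n-1}$; see \cite[Lemma 1.6]{St1} and \cite[Lemma 3.2]{J1}. The second fact has the following familiar consequence.

\begin{lemma}\label{lem:crit}
Suppose that all iterates of $f$ are irreducible. If $n\geq3$ and $c_n$ has a primitive divisor $\ell$ of odd multiplicity, then the level $n$ is maximal.
\end{lemma}

\begin{proof}
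The numbers $c_1,\dots,c_{n-1}$ are $\ell$-adic units. In particular $\ell$ is odd, since $c_2=c(c+1)$. So $f^{n-1}$ is separable modulo $\ell$, and $\ell$ is unramified in $K_{n-1}$. Thus $c_n$ has odd valuation at the primes of $K_{n-1}$ above $\ell$, and it is not a square there.
\end{proof}

We can now prove the two theorems of the introduction, which we restate.

\PrimePowers*

\begin{proof}
Let $m=n/p$. By (\ref{eq:rigid}), $f_x^n(0)/f_x^m(0)$ is a polynomial congruent to $1$ modulo $f_x^m(0)$. So it takes the value $1$ at $x=0$, and also at $x=-1$ when $p=2$. When $p$ is odd, $f_{-1}^n(0)=f_{-1}^m(0)=-1$, and for every $p$ we have $f_{-2}^n(0)=f_{-2}^m(0)=2$. This gives the six listed points, and Proposition \ref{prop:pell} shows that there are no others.

Now let $c$ be as in statement 2, so that $c\neq0,-1,-2$. By Proposition \ref{prop:pell}, some prime $\ell$ divides $c_n/c_m$ to an odd power. It is a primitive divisor of $c_\rho$ for some $\rho$, and (\ref{eq:val}) shows that $\rho\mid n$ and $\rho\nmid m$. As $n$ is a prime power, $\rho=n$. Hence $v_\ell(c_n)$ is odd, and Lemma \ref{lem:crit} applies.

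Finally, suppose that $c\in S^{(n)}\cap\Z$. Since $n\geq4$, the group $G_2(f_c)$ has order $8$. So $-c$ is not a square, and $c\neq-2$ because $G_2(x^2-2)$ has order $4$. By statement 2 the level $n$ is maximal, contrary to the definition of $S^{(n)}$.
\end{proof}

In the second theorem, a square in $\Q$ will only produce an element of $\Q[Z]/(f^j(Z))$ that lies in one of finitely many square classes. To obtain an actual square, we multiply two such elements together.

\FewFactors*

\begin{proof}
Choose $j\geq2$ so that (\ref{eq:N}) holds for $s=2r$, and hence for all smaller $s$. Enlarge $\mathcal P$ so that it contains $2$ and every prime at which one of $c_1,\dots,c_j$ is not a unit. Call a set $\I$ \emph{even} if it has the property in statement 1. To such a set we attach the unit
\[
\Phi_\I=\prod_{d\in\I,\ d>j}(c_{d-j}-Z)
\]
of the algebra $\mathcal A=\Q[Z]/(f^j(Z))$. We claim that these units lie in finitely many classes modulo squares.

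The algebra $\mathcal A$ is a product of fields $\Q(\alpha)$ with $f^j(\alpha)=0$. Let $\mathfrak p$ be a prime of one of them, lying above a prime $\ell\notin\mathcal P$. Suppose that $\mathfrak p$ divides $c_{d_0-j}-\alpha$ for some $d_0\in\I$ with $d_0>j$. Applying $f^j$, we see that $\ell\mid c_{d_0}$. So $\ell$ is a primitive divisor of $c_\rho$ for some $\rho\mid d_0$, and $\rho>j$ by our choice of $\mathcal P$.

Now take any $d>j$. If $\rho\nmid d$, then $c_d$ is a unit at $\mathfrak p$, and so is its factor $c_{d-j}-\alpha$. If $\rho\mid d$, then $c_{d-j}\equiv c_{d_0-j}\equiv\alpha\pmod{\mathfrak p}$. As $\alpha$ is a simple root of $f^j$ modulo $\mathfrak p$, the quotient $f^j(c_{d-j})/(c_{d-j}-\alpha)$ is then a unit at $\mathfrak p$. In both cases $v_{\mathfrak p}(c_{d-j}-\alpha)=v_{\mathfrak p}(c_d)$. Consequently
\[
v_{\mathfrak p}(\Phi_\I)=v_{\mathfrak p}\Big(\prod_{d\in\I}c_d\Big),
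\]
which is even. So $\Phi_\I$ has even valuation at every prime not above $\mathcal P$. The claim now follows from the finiteness of the class group and the finite generation of the group of $\mathcal P$-units of each $\Q(\alpha)$.

Suppose that there are infinitely many even sets. Then there is a sequence of distinct even sets $\I$, all of the same size, along which the square class of $\Phi_\I$ is constant. Passing to a subsequence, we may assume that the least element of $\I$, and each gap between consecutive elements, is either constant or tends to infinity. Grouping together the elements that are separated by constant gaps, we can write
\[
\I=\I_0\sqcup\bigsqcup_{i=1}^{s_0}\big\{m_i(\I)+j+b:\ b\in B_i\big\}.
\]
Here $\I_0$ is a fixed, possibly empty, set and the $B_i$ are fixed nonempty sets of positive integers, while $m_1(\I)$ and all the differences $m_{i+1}(\I)-m_i(\I)$ tend to infinity. The sets $\I$ are distinct, so $1\leq s_0\leq r$.

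Let $T$ be given by Proposition \ref{prop:runge} for $s=2s_0$ and the sets $B_1,\dots,B_{s_0},B_1,\dots,B_{s_0}$. Choose $\I$ far out in the sequence, and then $\I'$ much farther out, so that
\[
m_1(\I),\dots,m_{s_0}(\I),\ m_1(\I'),\dots,m_{s_0}(\I')
\]
starts above $T$ and increases in steps of at least $T$. The product $\Phi_\I\Phi_{\I'}$ is a square in $\mathcal A$. The factors coming from $\I_0$ occur twice in it, and removing them leaves exactly the product in Proposition \ref{prop:runge}. This contradiction proves statement 1.

For statement 2, suppose that $\omega(n)\leq r$ and that $c_n$ has no primitive divisor of odd multiplicity. Let $\I(n)$ be the set of divisors $d$ of $n$ such that $n/d$ is squarefree. It has at most $2^r$ elements, the largest of which is $n$. Let $\ell$ be a primitive divisor of some $c_\rho$. By (\ref{eq:val}), the valuation of $\prod_{d\in\I(n)}c_d$ at $\ell$ is $0$ if $\rho\nmid n$, and it is $2^{\omega(n/\rho)}v_\ell(c_\rho)$ if $\rho\mid n$. The latter is visibly even when $\rho<n$, and it is even by assumption when $\rho=n$. So the product has even valuation at every prime not dividing the denominator of $c$. By statement 1, with $2^r$ in place of $r$, there are only finitely many such $n$.

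Statement 3 follows from statement 2 and Lemma \ref{lem:crit}.
\end{proof}

\begin{remark}
We have proved neither the conjecture that $S^{(n)}\cap\Z=\emptyset$ for all $n\geq4$ nor the finite index conjecture. The proof of Proposition \ref{prop:pell} needs a quotient of just two terms $c_n/c_m$, with $m\geq2$ so that $\eta>1$. This is what restricts Theorem \ref{thm:pp} to proper prime powers. The proof of Theorem \ref{thm:omega} plays two hypothetical solutions against each other, so it gives no bound on the exceptional levels. It also needs $2^j$ to grow with the number of terms, and the number of available square classes grows with $j$.
\end{remark}

The first level for which $S^{(n)}\cap\Z$ remains undetermined is $n=6$. As for finite index, Theorem \ref{thm:omega} shows that it can fail only through a sequence of non-maximal levels $n$ with $\omega(n)\to\infty$. Can one exclude, for $x^2+3$, all large levels of the form $n=k!$?

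\end{document}
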